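\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\hyp}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Pseudo-Homotopies and Means]{Pseudo-Homotopies and Means on Hereditarily Indecomposable Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no nondegenerate hereditarily indecomposable continuum is pseudo-contractible
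and that none admits a mean. Both facts follow from one rigidity theorem: on such a
continuum, the identity map cannot be moved by a pseudo-homotopy, and every continuous
idempotent operation is a coordinate projection. Earlier results of this kind relied on
the presence of a pseudo-arc, whereas ours hold in every dimension and need no form of
chainability. We also show that an indecomposable continuum whose nondegenerate proper
subcontinua are decomposable is not pseudo-contractible.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:intro}
%=====================================================================

Can a continuum that contains no arcs be deformed to a point? If the time parameter runs
through an interval, then it cannot, since no point is able to move. The question becomes
a real one when time is allowed to run through an arbitrary continuum. Two maps
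$g,h\colon Y\to X$ are \emph{pseudo-homotopic} if there are a continuum $C$, points
$c_0,c_1\in C$, and a map $H\colon Y\times C\to X$ with $H(\cdot,c_0)=g$ and
$H(\cdot,c_1)=h$. A continuum is \emph{pseudo-contractible} if its identity map is
pseudo-homotopic to a constant map. W.~Kuperberg showed that this is weaker than
contractibility: a disk together with a spiral converging to its boundary circle is
pseudo-contractible, although it is not even path-connected (see \cite{Illanes}).

The natural continua to test are the hereditarily indecomposable ones, which contain no arcs
and exist in all dimensions \cite{Bing}. The known results center on the pseudo-arc.
Lewis \cite{LewisHomeo} proved that its homeomorphism group contains no nondegenerate
continuum. Sobolewski \cite{SobPseudo}, extending D\k{e}bski's theorem on the
$\sin(1/x)$-curve \cite{Debski}, proved that the arc is the only nondegenerate
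pseudo-contractible chainable continuum. Illanes \cite{Illanes} then showed that a
one-to-one self-map of the pseudo-arc is pseudo-homotopic only to itself. These papers
leave open whether some other hereditarily indecomposable continuum is pseudo-contractible.

A parallel question concerns \emph{means}, that is, maps $m\colon X\times X\to X$ with
$m(x,y)=m(y,x)$ and $m(x,x)=x$. Deciding which continua admit a mean is an old problem,
surveyed in \cite{Charatonik}. Kawamura and Tymchatyn \cite{KT} proved that a hereditarily
indecomposable continuum admits no mean if it is circle-like or, more generally, if it
contains a pseudo-arc. Answering a question of Bacon, Illanes and Villanueva \cite{IV} and
Sobolewski \cite{SobMeans} proved that the arc is the only nondegenerate chainable
continuum with a mean. However, a hereditarily indecomposable continuum need not contain
a pseudo-arc. Examples include Cook's continuum \cite{Cook} and the hereditarily
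indecomposable subcontinua of Henderson's compactum \cite{Henderson}.

We settle both questions for all hereditarily indecomposable continua. Recall that an
operation $F\colon X^n\to X$ is \emph{idempotent} if $F(x,\dots,x)=x$ for all $x\in X$.

\begin{theorem}\label{main1}
Let $X$ be a hereditarily indecomposable continuum, $Y$ a nondegenerate continuum, and
$g\colon Y\to X$ a one-to-one map. Then the only map pseudo-homotopic to $g$ is $g$ itself.
In particular, no nondegenerate hereditarily indecomposable continuum is pseudo-contractible.
\end{theorem}

\begin{theorem}\label{main2}
Every continuous idempotent operation $X^n\to X$ on a hereditarily indecomposable continuum
$X$ is a coordinate projection. In particular, no nondegenerate hereditarily indecomposable
continuum admits a mean.
\end{theorem}

For comparison, the dyadic solenoid is indecomposable, admits a mean, and has an identity
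map that is pseudo-homotopic to every translation. So the word ``hereditarily'' cannot be
deleted from either theorem. Part of our argument uses only indecomposability, and it gives
the following.

\begin{theorem}\label{main3}
If a nondegenerate indecomposable continuum $X$ is pseudo-contractible, then some proper
indecomposable subcontinuum of $X$ can be mapped onto $X$. In particular, $X$ is not
pseudo-contractible if all of its nondegenerate proper subcontinua are decomposable.
\end{theorem}

The proofs are based on maps $A\times D\to Z$ that are irreducible in each variable
separately. We call them \emph{Latin maps}, by analogy with Latin squares. A counterexample
to Theorem \ref{main1} or \ref{main2} would supply arbitrarily long composable chains of
Latin maps. The key step is a stability theorem: if $A$ is a factor of the domain of a Latin
map, then a non-surjective map into $A$ cannot be deformed to a surjective one. Along a
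chain of four Latin maps, stability produces a compact connected group that moves the points
of a hereditarily indecomposable continuum. This is impossible because such a group has a
dense path component.

Section \ref{sec:prelim} collects the facts about continua that we need. In Section
\ref{sec:latin} we introduce Latin maps, establish the stability theorem, and deduce
Theorem \ref{main3}. Section \ref{sec:chains} treats chains of Latin maps. In Section
\ref{sec:main} we prove Theorems \ref{main1} and \ref{main2}, in a form that applies to
every continuum with a nondegenerate terminal hereditarily indecomposable subcontinuum.

%=====================================================================
\section{Indecomposable continua and terminal subcontinua}\label{sec:prelim}
%=====================================================================

Our references for continua and their hyperspaces are \cite{Nadler} and \cite{IN}. A
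\emph{continuum} is a non-empty compact connected metric space, and a \emph{map} is a
continuous function. Products carry the maximum metric, and the space $\Map(A,Z)$ of maps
from $A$ to $Z$ carries the supremum metric. All metrics are denoted by $\dist$.

A continuum is \emph{indecomposable} if it is not the union of two proper subcontinua. It is
\emph{hereditarily indecomposable} if all of its subcontinua are indecomposable or,
equivalently, if any two of its subcontinua that intersect are nested. The \emph{composant}
of a point $x$ in a nondegenerate continuum is the union of all proper subcontinua that
contain $x$.

The space $\hyp(X)$ of subcontinua of a continuum $X$ is compact in the Hausdorff metric.
It admits a \emph{Whitney map}, that is, a map $\mu\colon\hyp(X)\to[0,\infty)$ that vanishes
on singletons and is strictly increasing with respect to inclusion. We refer to $\mu(K)$ as
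the \emph{size} of $K$. The following statements are classical, see \cite{Nadler,IN}.

\begin{theorem}\label{standard}
Let $X$ be a nondegenerate continuum.
\begin{enumerate}
\item Every composant of $X$ is dense in $X$.
\item If $X$ is indecomposable, then it has uncountably many composants, and distinct
composants are disjoint.
\item For each $x\in X$ there is a path $t\mapsto X_t$ in $\hyp(X)$ with $X_0=\{x\}$,
$X_1=X$, and $x\in X_t$ for all $t\in[0,1]$.
\item Let $R_0$ and $R_1$ be closed subsets of a closed set $S\subseteq X$. If no component
of $S$ meets both of them, then $S$ is the union of disjoint closed sets
$S_0\supseteq R_0$ and $S_1\supseteq R_1$.
\end{enumerate}
\end{theorem}

By (2), each proper subcontinuum of an indecomposable continuum lies in exactly one
composant, and two proper subcontinua that intersect lie in the same composant. We use this
throughout. The next lemma is also well known.

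\begin{lemma}\label{quotientlemma}
Let $Z$ be a hereditarily indecomposable continuum with a Whitney map $\mu$, and let
$0\le s<\mu(Z)$. Then there is a map $q$ of $Z$ onto a nondegenerate continuum $Q$ such that
$Q$ contains no arc and $q$ is constant on every subcontinuum of size at most $s$.
\end{lemma}

\begin{proof}
By Theorem \ref{standard}(3), each $z\in Z$ lies in a subcontinuum $q(z)$ of size $s$. It is
unique because the subcontinua containing $z$ are nested. For the same reason, $q(z)$
contains every subcontinuum of size at most $s$ that meets it. The function $q$ from $Z$
onto $Q=\mu^{-1}(s)$ has a closed graph, so it is continuous. Its fibers are proper
subcontinua. Hence $Q$ is nondegenerate, and the preimage of every subcontinuum of $Q$ is a
continuum. It follows that intersecting subcontinua of $Q$ are nested, so $Q$ contains no arc.
\end{proof}

\begin{definition}
A subcontinuum $Z$ of a continuum $X$ is \emph{terminal} if every subcontinuum of $X$ that
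meets $Z$ either contains $Z$ or is contained in $Z$.
\end{definition}

\begin{remark}\label{terminalremark}
Every subcontinuum of a hereditarily indecomposable continuum is terminal. More generally,
if $Z$ is hereditarily indecomposable and terminal in $X$, then every subcontinuum
$Z'\subseteq Z$ is terminal in $X$. Indeed, a continuum that meets $Z'$ either contains $Z$,
or lies in $Z$ and is therefore nested with $Z'$.
\end{remark}

We end this section with a separation property of products. Its proof is the usual parity
argument for the game of Hex (cf.\ \cite{Gale}).

\begin{lemma}\label{hexlemma}
Let $K$ and $B$ be continua and $b_0,b_1\in B$. Let $O\subseteq K\times B$ be an open set
that contains $K\times\{b_0\}$ and misses $K\times\{b_1\}$. Then for all $k,k'\in K$, the
set $\ov O\setminus O$ contains a continuum that meets both $\{k\}\times B$ and
$\{k'\}\times B$.
\end{lemma}

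\begin{proof}
Given $\eps>0$, choose sequences $k=x_0,\dots,x_m=k'$ in $K$ and $b_0=y_0,\dots,y_n=b_1$
in $B$, with $m,n\ge1$, whose consecutive terms are less than $\eps$ apart. Color the vertex
$(i,j)$ of the grid $\{0,\dots,m\}\times\{0,\dots,n\}$ black if $(x_i,y_j)\in O$, and white
otherwise. Call an edge of the grid \emph{mixed} if its ends have different colors. There
are no mixed edges on the sides $j=0$ and $j=n$, and there is an odd number of them on the
side $i=0$.

Consider the equivalence relation on mixed edges generated by belonging to a common unit
square. Each unit square has an even number of mixed edges, and they all lie in one class.
An interior edge belongs to two squares and a boundary edge to one. Therefore each class
contains an even number of boundary edges. Some class has an odd number of edges on the side
$i=0$, and this class must also have an edge on the side $i=m$.

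Let $W_\eps\subseteq O$ be the set of points $(x_i,y_j)$ given by the black ends of the
edges in this class. Then $W_\eps$ meets $\{k\}\times B$ and $\{k'\}\times B$, and any two
of its points are joined by an $\eps$-chain in $W_\eps$. Each of its points is within $\eps$
of the complement of $O$. A Hausdorff limit of sets $W_\eps$ with $\eps\to0$ is the required
continuum.
\end{proof}

%=====================================================================
\section{Latin maps and stability}\label{sec:latin}
%=====================================================================

Throughout this section, $Z$ is a nondegenerate indecomposable continuum. Let
$f\colon A\times D\to Z$ be a map defined on a product of continua. The \emph{rows} of $f$
are the continua $f(A\times\{d\})$, and its \emph{columns} are the continua
$f(\{a\}\times D)$. Note that every row meets every column. A row or column is \emph{full}
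if it equals $Z$, and \emph{proper} otherwise.

\begin{lemma}\label{rowlemma}
Suppose $f\colon A\times D\to Z$ is surjective. If all columns of $f$ are proper, then all
rows are full. If all rows are proper, then all columns are full.
\end{lemma}

\begin{proof}
If all columns and one row $R$ were proper, then every column would lie in the composant
that contains $R$. This composant would be all of $Z$, contrary to Theorem
\ref{standard}(2). The second statement is symmetric.
\end{proof}

A map between continua is \emph{irreducible} if it is surjective and its restriction to
every proper subcontinuum is not surjective. A composition of irreducible maps is irreducible.

\begin{definition}
Let $A$ and $D$ be continua and $Z$ a nondegenerate indecomposable continuum. A map
$g\colon A\times D\to Z$ is a \emph{Latin map} if $g(\cdot,d)\colon A\to Z$ and
$g(a,\cdot)\colon D\to Z$ are irreducible for all $a\in A$ and $d\in D$.
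\end{definition}

Both factors $A$ and $D$ of a Latin map are nondegenerate and indecomposable, since an
irreducible map carries a decomposition of its domain to a decomposition of its range.

\begin{example}\label{solenoidexample}
The dyadic solenoid $\Sigma$ is both an indecomposable continuum and a compact abelian
group. Translations are homeomorphisms, so addition $\Sigma\times\Sigma\to\Sigma$ is a
Latin map.
\end{example}

\begin{lemma}\label{restrictionlemma}
If $f\colon A\times D\to Z$ has a full row and a full column, then there are subcontinua
$A'\subseteq A$ and $D'\subseteq D$ such that $f|_{A'\times D'}\colon A'\times D'\to Z$ is
a Latin map.
\end{lemma}

\begin{proof}
The pairs $(A',D')$ for which $f|_{A'\times D'}$ has a full row and a full column form a
non-empty closed subset of $\hyp(A)\times\hyp(D)$. Choose such a pair for which the sum of
the two sizes is least. To simplify notation, assume that it is $(A,D)$. Both $A$ and $D$
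are nondegenerate because they map onto $Z$.

Suppose the column at $a_0\in A$ is full, and let $A'$ be a proper subcontinuum of $A$
containing $a_0$. The restriction $f|_{A'\times D}$ has a full column, so by minimality it
has no full row. By Lemma \ref{rowlemma}, all of its columns are full. Thus the closed set
of points $a\in A$ with a full column contains the composant of $a_0$. By Theorem
\ref{standard}(1), all columns of $f$ are full. Minimality now shows that
$f(A'\times\{d\})\neq Z$ for every proper subcontinuum $A'\subseteq A$ and every $d\in D$.
Exchanging the roles of the two variables completes the proof.
\end{proof}

The next lemma finds continua that run across the domain of a map and have small image.

\begin{lemma}\label{walllemma}
Let $K$ and $D$ be continua and let $f\colon K\times D\to Z$ be a surjective map whose rows
are all proper. Given $d_0\in D$ and $\eps>0$, there is a proper subcontinuum $B$ of $D$
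containing $d_0$ with the following property. For all $k,k'\in K$, some continuum
$W\subseteq K\times B$ meets both $\{k\}\times B$ and $\{k'\}\times B$ and satisfies
$\diam f(W)\le\eps$.
\end{lemma}

\begin{proof}
Write $R_d=f(K\times\{d\})$. Since $f$ is surjective, there is $d_*\in D$ such that
$R_{d_0}$ and $R_{d_*}$ lie in different composants of $Z$. These two rows do not cover $Z$,
so we may choose a non-empty open set $U\subseteq Z$ with $\diam U\le\eps$ whose closure
misses both. The components of $Z\setminus U$ are proper subcontinua, so none of them meets
both rows. By Theorem \ref{standard}(4), $Z\setminus U$ is the union of disjoint closed sets
$S_0\supseteq R_{d_0}$ and $S_1\supseteq R_{d_*}$. The sets $V_i=S_i\setminus\ov U$ are open
and disjoint, their union is $Z\setminus\ov U$, and we have $R_{d_0}\subseteq V_0$ and
$R_{d_*}\subseteq V_1$.

The set $\{d\in D\mid R_d\subseteq V_1\}$ is open and non-empty, so it contains a point
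$d_1$ of the composant of $d_0$. Let $B$ be a proper subcontinuum of $D$ containing $d_0$
and $d_1$. The set $O=(K\times B)\cap f^{-1}(V_0)$ is open in $K\times B$, contains
$K\times\{d_0\}$, and misses $K\times\{d_1\}$. Moreover,
$f(\ov O\setminus O)\subseteq\ov{V_0}\setminus V_0\subseteq\ov U$. The conclusion follows
from Lemma \ref{hexlemma}.
\end{proof}

We give two applications. The first is that a Latin map has a large connected level set.

\begin{proposition}\label{levelprop}
If $g\colon A\times D\to Z$ is a Latin map, then $g$ is constant on some continuum
$K\subseteq A\times D$ that projects onto both $A$ and $D$.
\end{proposition}

\begin{proof}
Choose points $a$ and $a_*$ in different composants of $A$. By Theorem \ref{standard}(1),
there are points $a_n\to a_*$ and proper subcontinua $A_n\subseteq A$ containing $a$ and
$a_n$. The restriction $g|_{A_n\times D}$ is surjective and has proper rows. Lemma
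\ref{walllemma} gives a continuum $W_n\subseteq A_n\times D$ that meets $\{a\}\times D$ and
$\{a_n\}\times D$ and satisfies $\diam g(W_n)\le1/n$. Let $K$ be the limit of a convergent
subsequence of $(W_n)$. Then $g(K)$ is a single point $z$. The projection of $K$ to $A$ is a
continuum containing $a$ and $a_*$, so it equals $A$.

Let $D'$ be the projection of $K$ to $D$. Every column of $g|_{A\times D'}$ contains $z$. If
$D'\neq D$, then these columns are proper, and $g(A\times D')$ lies in the composant of $z$.
This is impossible, since $g(A\times D')$ contains a full row.
\end{proof}

The second application is the stability theorem.

\begin{theorem}\label{stabilitytheorem}
Suppose there is a Latin map $g\colon A\times D\to Z$. Let $P$ and $K$ be continua and let
$h\colon P\times K\to A$ be any map. Then either all of the maps
$h(p,\cdot)\colon K\to A$ are surjective or none of them is.
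\end{theorem}

\begin{proof}
Fix $\eps>0$ with $3\eps<\diam Z$. Choose $\delta>0$ so that $\dist(a,a')<\delta$ implies
$\dist(g(a,d),g(a',d))\le\eps$ for all $d\in D$. We claim that if $u,v\colon K\to A$ are
maps with $\dist(u,v)<\delta$ and $u$ is not surjective, then $v$ is not surjective. The
claim shows that surjectivity of $h(p,\cdot)$ is a locally constant property of $p$. Since
$P$ is connected, the theorem follows.

To prove the claim, define $f_u,f_v\colon K\times D\to Z$ by
\[f_u(k,d)=g(u(k),d),\qquad f_v(k,d)=g(v(k),d).\]
The columns of $f_u$ are full. Its rows are proper because $u(K)$ is a proper subcontinuum
of $A$. Fix $d_0\in D$, and let $B$ be the proper subcontinuum of $D$ that Lemma
\ref{walllemma} provides for $f_u$, $d_0$ and $\eps$.

Given $k,k'\in K$, take a continuum $W\subseteq K\times B$ that meets $\{k\}\times B$ and
$\{k'\}\times B$ and satisfies $\diam f_u(W)\le\eps$. Then $\diam f_v(W)\le3\eps$, so
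$f_v(W)$ is a proper subcontinuum of $Z$. The continua $f_v(\{k\}\times B)$ and
$f_v(\{k'\}\times B)$ both meet $f_v(W)$. They are proper because $B\neq D$ and $g$ is
Latin. Hence $f_v(k,d_0)$ and $f_v(k',d_0)$ lie in the same composant of $Z$.

As $k$ and $k'$ were arbitrary, $g(v(K)\times\{d_0\})$ lies in a single composant. Since
$g(A\times\{d_0\})=Z$, we conclude that $v(K)\neq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $H\colon X\times C\to X$ be a pseudo-homotopy from the identity to a constant map. Then
$H$ has a full row and a proper row. By Lemma \ref{rowlemma}, it also has a full column.
By Lemma \ref{restrictionlemma}, $H$ restricts to a Latin map $A\times D\to X$. The
subcontinuum $A\subseteq X$ is nondegenerate and indecomposable, and it maps onto $X$.
If $A=X$, then Theorem \ref{stabilitytheorem} applies to $h(c,x)=H(x,c)$. This is a
contradiction, since the identity is surjective and a constant map is not. Thus $A\neq X$.
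\end{proof}

%=====================================================================
\section{Chains of Latin maps}\label{sec:chains}
%=====================================================================

Example \ref{solenoidexample} shows that Latin maps can be composed indefinitely. We now
prove that this does not happen among hereditarily indecomposable continua. The last step
of the proof adapts the classical construction of a compact group from an almost periodic
function. It uses the fact that the path component of the identity is dense in every compact
connected Hausdorff group \cite[Theorem 9.60]{HM}.

\begin{theorem}\label{chaintheorem}
Suppose that $g_i\colon A_i\times D_i\to A_{i+1}$ is a Latin map for $i=0,1,2,3$. Then $A_3$
is not hereditarily indecomposable.
\end{theorem}

\begin{proof}
Define $F\colon A_1\times D_1\times D_2\to A_3$ and
$G\colon A_0\times D_0\times D_1\times D_2\to A_3$ by
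\[F(y,d,e)=g_2(g_1(y,d),e),\qquad G(a,c,d,e)=F(g_0(a,c),d,e).\]
The map $G$ is irreducible in each variable separately. Hence fixing any two variables of
$G$ gives a Latin map in the other two. The map $g_3$ is used only to make Theorem
\ref{stabilitytheorem} available for maps into $A_3$.

\textbf{Step 1: Two level sets.}
Fix $c_0\in D_0$, $d_0\in D_1$ and $e_0\in D_2$. By Proposition \ref{levelprop}, there are
continua $K\subseteq A_0\times D_2$ and $L\subseteq A_0\times D_1$, each projecting onto both
factors, such that $G(a,c_0,d_0,e)$ is constant for $(a,e)\in K$ and $G(a,c_0,d,e_0)$ is
constant for $(a,d)\in L$. Consider the subcontinua
\[K_{c,d}=\{G(a,c,d,e)\mid(a,e)\in K\},\qquad L_{c,e}=\{G(a,c,d,e)\mid(a,d)\in L\}\]
of $A_3$. Since $K_{c_0,d_0}$ is a point, Theorem \ref{stabilitytheorem} with
$P=D_0\times D_1$ shows that $K_{c,d}\neq A_3$ for all $(c,d)$. In the same way,
$L_{c,e}\neq A_3$ for all $(c,e)$. Let $\mu$ be a Whitney map for $A_3$. By continuity and
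compactness, there is $s<\mu(A_3)$ such that all of the continua $K_{c,d}$ and $L_{c,e}$
have size at most $s$.

Now assume, for a contradiction, that $A_3$ is hereditarily indecomposable. Let
$q\colon A_3\to Q$ be the map given by Lemma \ref{quotientlemma} for this $s$, and put
$\Phi=q\circ F$. Note that $q$ is constant on each $K_{c,d}$ and on each $L_{c,e}$.

\textbf{Step 2: Changing the first variable.}
We claim that the following statements hold for all $y,y'\in A_1$.
\begin{enumerate}
\item For each $e\in D_2$ there is $e'\in D_2$ such that $\Phi(y,d,e)=\Phi(y',d,e')$ for all
$d\in D_1$.
\item For each $d\in D_1$ there is $d'\in D_1$ such that $\Phi(y,d,e)=\Phi(y',d',e)$ for all
$e\in D_2$.
\end{enumerate}
For (1), we make four successive choices. Since $K$ projects onto $D_2$, there is $a\in A_0$
with $(a,e)\in K$. Since the columns of $g_0$ are full, there is $c\in D_0$ with
$g_0(a,c)=y$. Since the rows of $g_0$ are full, there is $a'\in A_0$ with $g_0(a',c)=y'$.
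Since $K$ projects onto $A_0$, there is $e'\in D_2$ with $(a',e')\in K$. For every
$d\in D_1$, the points
\[F(y,d,e)=G(a,c,d,e)\quad\text{and}\quad F(y',d,e')=G(a',c,d,e')\]
both lie in $K_{c,d}$, so they have the same image under $q$. This proves (1). The same
argument with $L$ in place of $K$ proves (2).

\textbf{Step 3: A compact group.}
For $y\in A_1$ and $e\in D_2$, let $\varphi_{y,e}=\Phi(y,\cdot,e)\in\Map(D_1,Q)$. This
function depends continuously on $(y,e)$. By (1), the compact metric space
\[M=\{\varphi_{y,e}\mid e\in D_2\}\]
does not depend on $y$. By (2), for any $e,e'\in D_2$ the set of pairs
\[\{(\Phi(y,d,e),\Phi(y,d,e'))\mid d\in D_1\}\subseteq Q\times Q\]
does not depend on $y$. Hence $\dist(\varphi_{y,e},\varphi_{y,e'})$ does not depend on $y$
either. Fix $y_0\in A_1$. It follows that for each $y\in A_1$, the rule
\[\tau_y(\varphi_{y_0,e})=\varphi_{y,e}\]
is well defined and gives an isometry $\tau_y$ of $M$ onto itself.

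The isometry group $\Iso(M)$, with the supremum metric, is a compact topological group. The
function $y\mapsto\tau_y$ is continuous because $\Phi$ is uniformly continuous, and
$\tau_{y_0}$ is the identity. Since $A_1$ is connected, every $\tau_y$ lies in the identity
component $\Gamma$ of $\Iso(M)$.

Fix $d\in D_1$ and $e\in D_2$, and consider the map
\[\Gamma\to Q,\qquad \gamma\mapsto\big(\gamma(\varphi_{y_0,e})\big)(d).\]
Since $Q$ contains no arc, every path in $Q$ is constant. So this map is constant on the path
component of the identity in $\Gamma$. That path component is dense, so the map is constant
on $\Gamma$. Taking $\gamma=\tau_y$, we find that $\Phi(y,d,e)$ is independent of $y$. But
$F(\cdot,d,e)$ maps $A_1$ onto $A_3$, and $q$ maps $A_3$ onto the nondegenerate continuum
$Q$. This is the desired contradiction.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{descentcor}
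Every nondegenerate hereditarily indecomposable continuum $Z_0$ has a nondegenerate
subcontinuum $Z'$ for which there is no Latin map $A\times D\to Z'$ with $A\subseteq Z'$.
\end{corollary}

\begin{proof}
Suppose not. Starting from $A_4=Z_0$, we may successively choose Latin maps
$A_i\times D_i\to A_{i+1}$ with $A_i\subseteq A_{i+1}$ for $i=3,2,1,0$. Each choice is
possible because the factors of a Latin map are nondegenerate. Since $A_3\subseteq Z_0$ is
hereditarily indecomposable, this contradicts Theorem \ref{chaintheorem}.
\end{proof}

%=====================================================================
\section{Pseudo-homotopies and means}\label{sec:main}
%=====================================================================

In this section, $X$ is a continuum with a Whitney map $\mu$, and $Z\subseteq X$ is a
nondegenerate hereditarily indecomposable subcontinuum that is terminal in $X$. The case
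$Z=X$ is allowed. We first show that a map which moves in both variables at a point gives
rise to Latin maps onto small subcontinua of $Z$.

\begin{lemma}\label{balancelemma}
Let $f\colon A\times D\to X$ be a map defined on a product of continua, and let
$(a,d)\in A\times D$. Let $Z'\subseteq Z$ be a nondegenerate subcontinuum containing
$f(a,d)$. Suppose that $f(A\times\{d\})$ and $f(\{a\}\times D)$ both have size at least
$\mu(Z')$. Then there are subcontinua $A'\subseteq A$ and $D'\subseteq D$, containing $a$
and $d$ respectively, such that $f(A'\times D')=Z'$ and the map
$f|_{A'\times D'}\colon A'\times D'\to Z'$ has a full row and a full column.
\end{lemma}

\begin{proof}
Put $\sigma=\mu(Z')$. Take paths $t\mapsto A_t$ from $\{a\}$ to $A$ and $u\mapsto D_u$ from
$\{d\}$ to $D$ as in Theorem \ref{standard}(3). The functions
\[\alpha(t,u)=\max_{y\in D_u}\mu\big(f(A_t\times\{y\})\big),\qquad
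\beta(t,u)=\max_{x\in A_t}\mu\big(f(\{x\}\times D_u)\big)\]
are continuous on $[0,1]^2$. For all $t$ and $u$ they satisfy
\[\alpha(0,u)=0<\sigma\le\alpha(1,u),\qquad \beta(t,0)=0<\sigma\le\beta(t,1).\]
By the Poincar\'e--Miranda theorem, there is a point $(t,u)$ with
$\alpha(t,u)=\beta(t,u)=\sigma$. Let $A'=A_t$ and $D'=D_u$.

By Remark \ref{terminalremark}, $Z'$ is terminal in $X$. Hence $Z'$ contains every
subcontinuum of $X$ that meets it and has size at most $\sigma$. In particular, it contains
$f(A'\times\{d\})$. Each continuum $f(\{x\}\times D')$ with $x\in A'$ meets
$f(A'\times\{d\})$, so it lies in $Z'$ as well. Thus $f(A'\times D')\subseteq Z'$. A row and
a column that attain the two maxima have size $\sigma$, and so they equal $Z'$.
\end{proof}

\begin{proposition}\label{unaryprop}
Let $C$ be a continuum, $c_0\in C$, and let $H\colon Z\times C\to X$ be a map with
$H(z,c_0)=z$ for all $z\in Z$. Then $H(z,c)=z$ for all $z\in Z$ and $c\in C$.
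\end{proposition}

\begin{proof}
Suppose that $H(\{z_0\}\times C)$ is nondegenerate for some $z_0\in Z$. By continuity, we
may choose a nondegenerate subcontinuum $Z_0\subseteq Z$ containing $z_0$ that is so small
that $\mu(H(\{z\}\times C))\ge\mu(Z_0)$ for all $z\in Z_0$.

Let $Z'$ be any nondegenerate subcontinuum of $Z_0$ and let $z\in Z'$. Since
$H(Z'\times\{c_0\})=Z'$, Lemma \ref{balancelemma} applies to $H|_{Z'\times C}$ at the point
$(z,c_0)$. Together with Lemma \ref{restrictionlemma}, it gives a Latin map
$A\times D\to Z'$ with $A\subseteq Z'$. This contradicts Corollary \ref{descentcor}.
\end{proof}

\begin{proposition}\label{binaryprop}
Let $m\colon Z\times Z\to X$ be a map with $m(z,z)=z$ for all $z\in Z$. Then either
$m(x,y)=x$ for all $x,y\in Z$, or $m(x,y)=y$ for all $x,y\in Z$.
\end{proposition}

\begin{proof}
Let $Z_1$ be the set of $z\in Z$ for which $m(z,\cdot)$ is constant, and $Z_2$ the set of
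$z\in Z$ for which $m(\cdot,z)$ is constant. We first show that $Z=Z_1\cup Z_2$.

Suppose that $z_0\in Z$ lies in neither set. Choose a nondegenerate subcontinuum
$Z_0\subseteq Z$ containing $z_0$ that is so small that $m(Z\times\{z\})$ and
$m(\{z\}\times Z)$ have size at least $\mu(Z_0)$ for all $z\in Z_0$. Let $Z'$ be any
nondegenerate subcontinuum of $Z_0$ and let $z\in Z'$. Apply Lemma \ref{balancelemma} to $m$
at $(z,z)$. We obtain subcontinua $A',D'\subseteq Z$, both containing $z$, such that $m$ maps
$A'\times D'$ onto $Z'$ with a full row and a full column. Since $A'$ and $D'$ intersect,
they are nested. After exchanging the variables of $m$ if necessary, we have
$A'\subseteq D'$. Then
\[A'=\{m(x,x)\mid x\in A'\}\subseteq m(A'\times D')=Z'.\]
Lemma \ref{restrictionlemma} now gives a Latin map $A\times D\to Z'$ with $A\subseteq Z'$.
This contradicts Corollary \ref{descentcor}. Thus $Z=Z_1\cup Z_2$.

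If $x\in Z_1$ and $y\in Z_2$, then $x=m(x,x)=m(x,y)=m(y,y)=y$. So if $Z_1$ and $Z_2$ were
both non-empty, then $Z$ would be a single point. Therefore $Z=Z_1$ or $Z=Z_2$, and the
proposition follows.
\end{proof}

These two propositions combine into the general rigidity theorem.

\begin{theorem}\label{generaltheorem}
Let $Z$ be a nondegenerate hereditarily indecomposable terminal subcontinuum of a continuum
$X$. Let $C$ be a continuum, $c_0\in C$, and $n\ge1$. If a map $F\colon Z^n\times C\to X$
satisfies $F(z,\dots,z,c_0)=z$ for all $z\in Z$, then there is an index $i$ such that
\[F(z_1,\dots,z_n,c)=z_i\quad\text{for all }z_1,\dots,z_n\in Z\text{ and }c\in C.\]
\end{theorem}

\begin{proof}
Suppose we can find an index $i$, and one choice of values for all variables other than
$z_i$, at which $F$ is the inclusion $z_i\mapsto z_i$. Then Proposition \ref{unaryprop},
applied with the parameter continuum $Z^{n-1}\times C$, gives the conclusion. We find such a
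choice by induction on $n$. The case $n=1$ is the hypothesis.

Let $n\ge2$. The induction hypothesis applies to the map
\[(x,z_3,\dots,z_n,c)\mapsto F(x,x,z_3,\dots,z_n,c).\]
So this map is the projection to $x$ or to some $z_j$ with $j\ge3$. In the second case we
take $i=j$ and any values of the other variables with $z_1=z_2$. In the first case we fix
any values of $z_3,\dots,z_n,c$. The resulting map of $(z_1,z_2)$ satisfies the hypothesis
of Proposition \ref{binaryprop}, so it is the projection to $z_i$ for $i=1$ or $i=2$. Fixing
any value of the remaining variable gives the required choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The map $g$ is a homeomorphism onto $Z=g(Y)$, which is a nondegenerate hereditarily
indecomposable terminal subcontinuum of $X$. If $H\colon Y\times C\to X$ is a
pseudo-homotopy starting at $g$, then Proposition \ref{unaryprop} applies to
$(z,c)\mapsto H(g^{-1}(z),c)$. Thus $H(\cdot,c)=g$ for all $c\in C$. For the last statement,
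take $g$ to be the identity of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $X$ is nondegenerate. Apply Theorem \ref{generaltheorem} with $Z=X$ and
$C$ a point. A coordinate projection $X\times X\to X$ is not symmetric, so it is not a mean.
\end{proof}

\begin{corollary}\label{terminalcor}
Suppose that a continuum $X$ contains a nondegenerate hereditarily indecomposable terminal
subcontinuum. Then $X$ is not pseudo-contractible, and it admits none of the following:
\begin{enumerate}
\item a symmetric idempotent map $X^n\to X$ with $n\ge2$;
\item a map $m\colon X^3\to X$ with $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$ for all $x,y$;
\item a map $p\colon X^3\to X$ with $p(x,y,y)=p(y,y,x)=x$ for all $x,y$;
\item a continuous multiplication with a two-sided unit, associative or not.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Z$ be such a subcontinuum. By Proposition \ref{unaryprop}, every map pseudo-homotopic
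to the identity of $X$ fixes $Z$ pointwise, so it is not constant. By Theorem
\ref{generaltheorem}, an operation as in (1), (2) or (3) would restrict to a coordinate
projection on a power of $Z$. No coordinate projection satisfies the stated identities on a
set with two or more points. Finally, given a multiplication with a two-sided unit, apply
Proposition \ref{unaryprop} with $C=X$ in each variable. This gives $z=zz'=z'$ for all
$z,z'\in Z$, which is impossible.
\end{proof}

\begin{example}
Let $Z$ be any nondegenerate hereditarily indecomposable continuum, and let $X$ be a metric
compactification of the ray $[0,\infty)$ with remainder $Z$. Then $Z$ is terminal in $X$.
By Corollary \ref{terminalcor}, $X$ is not pseudo-contractible and admits no mean. The
assumption that $Z$ is terminal cannot be dropped, since $Z$ also embeds in the Hilbert cube,
which is contractible and admits a mean.
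\end{example}

\begin{example}
On the dyadic solenoid $\Sigma$, multiplication by $2$ is an automorphism, so
$(x,y)\mapsto(x+y)/2$ is a mean. Addition is a pseudo-homotopy from the identity to every
translation. All results of Section \ref{sec:latin} apply to $\Sigma$, as do the
constructions of $K$ and $L$ in the proof of Theorem \ref{chaintheorem}. What is missing is
the quotient in Lemma \ref{quotientlemma}, which must contain no arcs.
\end{example}

\begin{remark}
Two related questions are not settled here. The first is whether an arbitrary nondegenerate
indecomposable continuum can be pseudo-contractible. By Theorems \ref{main1} and
\ref{main3}, an example would have to contain both a decomposable subcontinuum and a
nondegenerate proper indecomposable subcontinuum. The second is Kuperberg's question whether
a one-dimensional continuum can be pseudo-contractible without being contractible (see
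\cite{LewisProblems,Illanes}). By Corollary \ref{terminalcor}, such a continuum could not
contain a nondegenerate hereditarily indecomposable terminal subcontinuum.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bing}
R.~H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua},
Trans. Amer. Math. Soc. \textbf{71} (1951), 267--273.

\bibitem{Charatonik}
J.~J. Charatonik, \emph{Selected problems in continuum theory},
Topology Proc. \textbf{27} (2003), 51--78.

\bibitem{Cook}
H.~Cook, \emph{Continua which admit only the identity mapping onto non-degenerate
subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.

\bibitem{Debski}
W.~D\k{e}bski, \emph{Pseudo-contractibility of the $\sin(1/x)$-curve},
Houston J. Math. \textbf{20} (1994), 365--367.

\bibitem{Gale}
D.~Gale, \emph{The game of Hex and the Brouwer fixed-point theorem},
Amer. Math. Monthly \textbf{86} (1979), 818--827.

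\bibitem{Henderson}
D.~W. Henderson, \emph{An infinite-dimensional compactum with no positive-dimensional
compact subsets---a simpler construction}, Amer. J. Math. \textbf{89} (1967), 105--121.

\bibitem{HM}
K.~H. Hofmann and S.~A. Morris, \emph{The Structure of Compact Groups},
de Gruyter Studies in Mathematics 25, de Gruyter, Berlin, 1998.

\bibitem{Illanes}
A.~Illanes, \emph{Pseudo-homotopies of the pseudo-arc},
Comment. Math. Univ. Carolin. \textbf{53} (2012), 629--635.

\bibitem{IN}
A.~Illanes and S.~B. Nadler, Jr., \emph{Hyperspaces: Fundamentals and Recent Advances},
Marcel Dekker, New York, 1999.

\bibitem{IV}
A.~Illanes and H.~Villanueva, \emph{The arc is the only chainable continuum admitting a
mean}, preprint, 2006.

\bibitem{KT}
K.~Kawamura and E.~D. Tymchatyn, \emph{Continua which admit no mean},
Colloq. Math. \textbf{71} (1996), 97--105.

\bibitem{LewisProblems}
W.~Lewis, \emph{Continuum theory problems}, Topology Proc. \textbf{8} (1983), 361--394.

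\bibitem{LewisHomeo}
W.~Lewis, \emph{Pseudo-arcs and connectedness in homeomorphism groups},
Proc. Amer. Math. Soc. \textbf{87} (1983), 745--748.

\bibitem{Nadler}
S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{SobPseudo}
M.~Sobolewski, \emph{Pseudo-contractibility of chainable continua},
Topology Appl. \textbf{154} (2007), 2983--2987.

\bibitem{SobMeans}
M.~Sobolewski, \emph{Means on chainable continua},
Proc. Amer. Math. Soc. \textbf{136} (2008), 3701--3707.

\end{thebibliography}

\end{document}
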